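\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ex}{\mathbf{E}}

\title{\bf Near-Optimal Directed Low-Diameter Decompositions\\ via Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A directed Low-Diameter Decomposition (LDD) deletes a random set of edges so that every remaining strongly connected component has weak diameter at most $D$. Bringmann, Fischer, Haeupler and Latypov [ICALP '25] proved that it suffices to delete an edge of length $\ell$ with probability $O(\frac{\ell}{D} \cdot \log n \log\log n)$, and that such an LDD can be sampled in near-linear time.

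We give a short, self-contained proof of this theorem. The algorithm visits the nodes in random order, removes an out-ball and an in-ball around each node that is still present, and recurses on the two differences of these balls. The distribution of the radius depends only on the position in the order. In contrast to the original algorithm and to its simplifications by Li and by Li, Mowry and Rao, there are no ball-size estimates, no heavy and light nodes, and no failure events. A single moment bound controls both the loss and the recursion depth. The expected running time is that of $O(\log n)$ runs of Dijkstra's algorithm, which saves a factor $\log\log n$ over Li, Mowry and Rao.
\end{abstract}

\section{Introduction} \label{sec:intro}
Many graph algorithms begin by deleting a few edges so that what remains falls apart into well-behaved regions. For problems about distances, the standard way to do this is a \emph{Low-Diameter Decomposition} (LDD). Its directed version came to prominence with the near-linear-time algorithm for negative-length shortest paths by Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22}, and nearly optimal directed LDDs are now known~\cite{BFHL25}.

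In undirected graphs one obtains an LDD by carving out balls of random radius, one after the other. The known near-optimal constructions for directed graphs need considerably more. The message of this paper is that plain ball carving suffices in directed graphs too, provided that the centers come in random order and the radii slowly shrink.

\subsection{Low-Diameter Decompositions}
Undirected LDDs go back to Awerbuch~\cite{Awerbuch85}; see Bartal~\cite{Bartal96} for the probabilistic form used today. For directed graphs we work with the definition of~\cite{BNW22,BFHL25}.

\begin{definition}[Directed Low-Diameter Decomposition] \label{def:ldd}
Let $G = (V, E, \ell)$ be a directed graph with nonnegative edge lengths, and let $D > 0$. A random set $S \subseteq E$ is a \emph{directed LDD with loss $L$} if:
\begin{itemize}
  \item in every outcome, $d_G(u, v) \leq D$ whenever $u$ and $v$ share a strongly connected component of $G \setminus S$;
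  \item $\Pr(e \in S) \leq \frac{\ell(e)}{D} \cdot L$ for every edge $e$.
\end{itemize}
\end{definition}

\paragraph{Goal 1: A Small Loss.}
A loss of $\Omega(\log n)$ is unavoidable already in undirected graphs~\cite{Bartal96}. The LDD of~\cite{BNW22} has loss $O(\log^2 n)$. Bringmann, Fischer, Haeupler and Latypov~\cite{BFHL25} reduced this to $O(\log n \log\log n)$, the bound familiar from Seymour's work on feedback sets~\cite{Seymour95}. To our knowledge it remains the best bound for general graphs; see~\cite{AF26} for a recent account.

\paragraph{Goal 2: Fast Sampling.}
By a separate and more technical argument, Bringmann et al.\ sample an LDD with this loss in expected time $O(m \log^5 n \log\log n)$. Li~\cite{Li25} found a simpler and faster algorithm. Li, Mowry and Rao~\cite{LMR25} refined it to expected time $O((m + n \log\log n) \log n \log\log n)$ for polynomially bounded integer lengths. These are the simplest constructions that we are aware of. Haeupler, Hlad\'ik, Wang and Zhang~\cite{HHWZ25} adapted the algorithms of~\cite{BFHL25,Li25} to obtain further guarantees, such as separation between clusters.

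\paragraph{Side Remark: Other Variants.}
Definition~\ref{def:ldd} measures distances in $G$. This is the \emph{weak} diameter guarantee, for which the theorems of~\cite{BFHL25} are stated. That paper also remarks that its existence proof gives strong diameter, and it contains a deterministic algorithm running in time $\widetilde O(m \operatorname{poly}(D))$. We do not treat these two variants.

\section{Results and Technical Overview} \label{sec:overview}
We prove the existence theorem and the near-linear-time theorem of~\cite{BFHL25} by one argument.

\begin{theorem} \label{thm:main}
Every directed graph with nonnegative edge lengths has, for every $D > 0$, a directed LDD with loss $O(\log n \log\log n)$. It can be sampled in expected time $O((m + n \log n) \log n)$.
\end{theorem}

Isolated nodes can be ignored, so this time is $\widetilde O(m)$. The lengths need not be integral or bounded, and neither condition of Definition~\ref{def:ldd} incurs an error term.

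\subsection{LDDs via Random Pivots}
The algorithm resembles Quicksort. It goes through the nodes in random order. If the current node, the \emph{pivot}, is still present, we cut out its out-ball $B^+$ and its in-ball $B^-$, both of the same radius $r \leq D/2$. The \emph{core} $B^+ \cap B^-$ has weak diameter at most $D$ and is finished. We recurse on the two \emph{pieces} $B^+ \setminus B^-$ and $B^- \setminus B^+$.

\paragraph{Choosing the Radii.}
We want the radius in step $t$ to be no larger than the radii in the first $t^{1/3}$ steps. So we draw it from a window that slides down by its own width whenever $t$ is cubed. This happens $O(\log\log n)$ times, which leaves room for windows of width $\Theta(D / \log\log n)$.

\paragraph{Charging to Addresses.}
Suppose that a node is removed in step $t_1$ of the first call, in step $t_2$ of the recursive call on its piece, and so on. We call $(t_1, t_2, \dots)$ its \emph{address} and $\sum_j \log t_j$ the \emph{length} of the address. The usual ball-carving calculation bounds the loss by $O(\log\log n)$ times the expected address length. The maximum address length also bounds the recursion depth. Everything thus reduces to showing that addresses have length $O(\log n)$.

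\paragraph{Addresses Are Short.}
This rests on two observations. First, a piece rarely contains almost all nodes, because the relation ``$u$ lies in the out-ball but not in the in-ball of $v$'' is asymmetric. Second, late pieces are small: if the out-ball of $v$ is large, then an early pivot is likely to fall into it, and the in-ball of that pivot removes $v$. Together these show that, for a large constant $k$, the sum of $t \cdot |P|^k$ over all steps $t$ and their pieces $P$ is at most $n^k / 2$ in expectation. Induction then gives $\Ex[t_1 t_2 \cdots] = O(n^k)$.

\subsection{Relation to Earlier Proofs}

\paragraph{What Is No Longer Needed.}
The existence proof in~\cite{BFHL25} subdivides edges, applies multiplicative weights, constructs a lopsided expander decomposition, and bounds the diameter of lopsided expanders. Their sampling algorithm sorts the nodes into $\log\log n$ levels by repeatedly estimating all ball sizes, and it restarts when a radius comes out too large.

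The proofs in~\cite{Li25,LMR25} have two parts. The first eliminates \emph{heavy} nodes, whose balls contain most of the graph, by a sampling-based classification followed by a case analysis. The second runs $\log\log n$ rounds of C\u{a}linescu--Karloff--Rabani partitioning from sampled centers, where the balls overlap and the cost of exploring them needs its own analysis. Both parts have failure events that must be accounted for.

Here the asymmetry observation, which takes one paragraph to prove, replaces the whole treatment of heavy nodes. The rounds become one loop. Every explored node is removed at once, so each call is as cheap as a constant number of Dijkstra runs. No step can fail.

\paragraph{What Is Borrowed.}
Splitting a graph by the forward and backward searches from a random pivot comes from the algorithm for strongly connected components of Fleischer, Hendrickson and P{\i}nar~\cite{FHP00}; see also~\cite{CFHP05}. Fineman's shortcutting algorithm~\cite{Fineman18} does this with randomly ordered pivots and distance-limited searches of decreasing random radius, and it also uses asymmetry to make progress. Our algorithm has essentially the same skeleton.

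The $\log\log$ schedule, which trades the cost of a cut against the size of the piece, is Seymour's~\cite{Seymour95} and underlies all of~\cite{BFHL25,Li25,LMR25}. The observation that surviving nodes have small balls is used by Li~\cite{Li25}, and it parallels the degree reduction for random greedy independent sets~\cite{BFS12}. Lemma~\ref{lem:radius} is a version of the standard property of truncated exponential radii~\cite{Bartal96}. Such radii were used with varying rates in~\cite{ABN06}, and for directed LDDs in~\cite{HHWZ25}.

What we add is a radius distribution that turns the random-pivot skeleton into a near-optimal LDD, and its analysis through addresses.

\section{Preliminaries} \label{sec:prelims}

\paragraph{Graphs.}
The input graph $G = (V, E, \ell)$ has $n$ nodes and $m$ edges, and $G[U]$ is the subgraph induced by $U$. For a subgraph $H$ we write $d_H(u, v)$ for the distance from $u$ to $v$ in $H$, and we set $d_H(u, v) = \infty$ if $u$ or $v$ is not a node of $H$. The out-ball and the in-ball are
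\[
  B^+_H(v, r) = \{u : d_H(v, u) \leq r\}, \qquad B^-_H(v, r) = \{u : d_H(u, v) \leq r\}.
\]
In particular, both are empty if $v$ is not a node of $H$.

\paragraph{Conventions.}
Logarithms are to base $2$. Operations on real numbers, including taking a logarithm and drawing a uniform sample, have unit cost. The only algorithmic tool we use is Dijkstra's algorithm with Fibonacci heaps~\cite{FT87}, which takes amortized time $O(\log n)$ per node inserted into the heap and $O(1)$ per edge scanned.

\section{Near-Optimal LDDs via Random Pivots} \label{sec:proof}
This section proves Theorem~\ref{thm:main}. Define
\[
  K = \log\log\big((n+1)^3\big), \qquad
  \rho(z) = \frac{D}{2} \cdot \Big(1 - \frac{\log\log z}{K}\Big) \quad \text{for } 2 \leq z \leq (n+1)^3.
\]
The function $\rho$ decreases from $D/2$ to $0$, and it is the same in all recursive calls. We start with $S = \emptyset$ and run Algorithm~\ref{alg:ldd} on $W = V$. Steps are numbered from $2$ so that $\log t \geq 1$.

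\begin{algorithm}[ht]
\caption{The LDD of Theorem~\ref{thm:main}, called on a set $W \subseteq V$ of $N \geq 1$ nodes.} \label{alg:ldd}
\begin{enumerate}[label=\arabic*.]
  \item Let $v_2, \dots, v_{N+1}$ be a uniformly random ordering of $W$, and let $U_2 = W$.
  \item For $t = 2, \dots, N+1$:
  \begin{enumerate}[label=2.\arabic*.]
    \item Draw $z_t$ uniformly from the real interval $[t, t^3]$, and let $r_t = \rho(z_t)$.
    \item Let $B_t^+ = B^+_{G[U_t]}(v_t, r_t)$ and $B_t^- = B^-_{G[U_t]}(v_t, r_t)$. (Both are empty if $v_t \notin U_t$.)
    \item Add to $S$ the edges of $G[U_t]$ that leave $B_t^+$ or enter $B_t^-$. Let $U_{t+1} = U_t \setminus (B_t^+ \cup B_t^-)$.
  \end{enumerate}
  \item Recurse on every nonempty \emph{piece} $P_t^+ = B_t^+ \setminus B_t^-$ and $P_t^- = B_t^- \setminus B_t^+$.
\end{enumerate}
\end{algorithm}

All random choices are independent. Since $v_t \notin U_{t+1}$, every node of $W$ is removed in exactly one step, its \emph{removal time}. In that step $t$ it joins either a piece or the \emph{core} $B_t^+ \cap B_t^-$. The pieces are disjoint, and none contains its own pivot, so the recursion terminates. The algorithm is symmetric under reversing all edges.

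\begin{lemma}[Correctness of Algorithm~\ref{alg:ldd}] \label{lem:correct}
If $u$ and $w$ lie in the same strongly connected component $C$ of $G \setminus S$, then $d_G(u, w) \leq D$.
\end{lemma}
\begin{proof}
Take the deepest call with $C \subseteq W$, and its first step $t$ that removes a node of $C$. Then $C \subseteq U_t$. In $G[U_t] \setminus S$ no edge leaves $B_t^+$ and no edge enters $B_t^-$, so each of the two balls either contains $C$ or avoids it. Hence $C$ lies in a piece or in the core. A piece is excluded by the choice of the call. Therefore $d_G(u, w) \leq d_G(u, v_t) + d_G(v_t, w) \leq 2 r_t \leq D$.
\end{proof}

\subsection{Addresses Are Short}

\begin{lemma}[Piece Sizes] \label{lem:pieces}
There is an absolute constant $c$ such that for every call on $N$ nodes, every step $t$ and every integer $k \geq 9$,
\[
  \Ex\big[|P_t^\pm|^k\big] \leq N^k \cdot \min\Big\{\frac{1}{k}, \frac{c}{t^3}\Big\}.
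\]
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $X = |P_t^+| / N \in [0, 1]$. We fix all radii of the call, so that only the ordering is random.

\medskip\noindent\emph{First bound.}
Condition on $v_2, \dots, v_{t-1}$. This fixes $U_t$, and $v_t$ is uniform in $R = W \setminus \{v_2, \dots, v_{t-1}\}$. Write $u \to w$ if $d_{G[U_t]}(u, w) \leq r_t < d_{G[U_t]}(w, u)$. Then $P_t^+ = \{w \in R : v_t \to w\}$, and we never have both $u \to w$ and $w \to u$. Draw $u_0, \dots, u_k$ independently and uniformly from $R$. The $k+1$ events ``$u_i \to u_j$ for all $j \neq i$'', one for each $i$, are disjoint. Each has probability $\Ex[(|P_t^+| / |R|)^k] \geq \Ex[X^k]$. Hence $\Ex[X^k] \leq \frac{1}{k+1}$.

\medskip\noindent\emph{Second bound.}
We may assume $t \geq 8$ by taking $c \geq 8^3$. Let $q = \lfloor t^{1/3} \rfloor$, so that $2 \leq q < t$. Condition only on $v_t = v$, and let
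\[
  A_i = B^+_{G[U_i]}(v, r_t) \setminus \{v\}, \qquad \text{so that} \qquad A_2 \supseteq A_3 \supseteq \dots \supseteq A_t \supseteq P_t^+.
\]
Consider a step $2 \leq i \leq q$. We have $z_i \leq i^3 \leq t \leq z_t$ and thus $r_i \geq r_t$. So if $v_i \in A_i$, then $v \in B_i^-$ and therefore $A_{i+1} = \emptyset$. The pivots $v_2, \dots, v_{i-1}$ determine $A_i$. Given these, $v_i$ is uniform in $W \setminus \{v, v_2, \dots, v_{i-1}\} \supseteq A_i$, so it lands in $A_i$ with probability at least $|A_i| / N$. For $0 < \alpha \leq 1$ this shows
\[
  \Pr(|A_{i+1}| \geq \alpha N) \leq (1 - \alpha) \cdot \Pr(|A_i| \geq \alpha N).
\]
Applying this for $i = 2, \dots, q$ gives $\Pr(X \geq \alpha) \leq e^{-\alpha (q-1)}$. Consequently,
\[
  \Ex[X^k] \leq \Ex[X^9] \leq \int_0^\infty 9 \alpha^8 e^{-\alpha (q-1)} \, d\alpha = \frac{9!}{(q-1)^9} = O(t^{-3}). \qedhere
\]
\end{proof}

The calls that contain a node $x$ form a chain. The \emph{address} of $x$ is the sequence of its removal times in these calls, and we let $\pi(x)$ denote their product.

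\begin{lemma}[Address Length] \label{lem:address}
$\Ex[\max_{x \in V} \log \pi(x)] = O(\log n)$.
\end{lemma}
\begin{proof}
Fix an integer constant $k \geq 9$ such that
\begin{equation} \label{eq:k}
  \sum_{t \geq 2} 2t \cdot \min\Big\{\frac{1}{k}, \frac{c}{t^3}\Big\} \leq \frac12.
\end{equation}
This is possible because splitting the sum at $t = k^{1/3}$ shows that it is $O(k^{-1/3})$.

For a call on $W$, let $\Pi(W)$ be the maximum, over $x \in W$, of the product of the removal times of $x$ in this call and its descendants. Set $\Pi(\emptyset) = 0$. We prove $\Ex[\Pi(W)] \leq 4N^k$ by induction on $N = |W|$. The case $N = 0$ is trivial, so let $N \geq 1$. A node in a core has product at most $N + 1$, and a node in a piece $P_t^\pm$ has product at most $t \cdot \Pi(P_t^\pm)$. Thus
\[
  \Pi(W) \leq N + 1 + \sum_t t \cdot \big(\Pi(P_t^+) + \Pi(P_t^-)\big).
\]
Conditioned on the pieces, the induction hypothesis applies to each recursive call. With Lemma~\ref{lem:pieces} and~\eqref{eq:k} we obtain
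\[
  \Ex[\Pi(W)] \leq N + 1 + 4 \sum_t t \cdot \Ex\big[|P_t^+|^k + |P_t^-|^k\big] \leq 2N + 2N^k \leq 4N^k.
\]
Finally, $\max_x \pi(x) = \Pi(V)$, and $\Ex[\log \Pi(V)] \leq \log(4n^k)$ by Jensen's inequality.
\end{proof}

\subsection{Loss and Running Time}
The next lemma compares the chance that a ball barely reaches a node with the chance that it reaches the node at all.

\begin{lemma}[Radius Distribution] \label{lem:radius}
For every step $t$ and all $a, \lambda \geq 0$,
\[
  \Pr(a \leq r_t < a + \lambda) \leq \frac{3K\lambda}{D} \cdot \log t \cdot \Big(\Pr(r_t \geq a) + \frac{1}{t^2 - 1}\Big).
\]
\end{lemma}
\begin{proof}
We have $1 / |\rho'(z)| = 2 (\ln 2)^2 \cdot \frac{K}{D} \cdot z \log z \leq \frac{K}{D} \cdot z \log z$. So at a point $r = \rho(z)$ with $z \in [t, t^3]$, the density of $r_t$ is
\[
  \frac{1}{(t^3 - t) \, |\rho'(z)|}
  \leq \frac{3K \log t}{D} \cdot \frac{(z - t) + t}{t^3 - t}
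  = \frac{3K \log t}{D} \cdot \Big(\Pr(r_t \geq r) + \frac{1}{t^2 - 1}\Big).
\]
Elsewhere the density is zero. Integrate over $r \in [a, a + \lambda)$, where $\Pr(r_t \geq r) \leq \Pr(r_t \geq a)$.
\end{proof}

\begin{lemma}[Edge Cutting Probability of Algorithm~\ref{alg:ldd}] \label{lem:prob}
Every edge $e$ satisfies $\Pr(e \in S) \leq \frac{\ell(e)}{D} \cdot O(\log n \log\log n)$.
\end{lemma}
\begin{proof}
Let $e = (x, y)$. We bound the probability that $e$ is cut for leaving an out-ball. In-balls are symmetric, with $y$ in place of $x$.

Consider a call on a fixed set $W \ni x$, and let $T$ be the removal time of $x$ in this call. For a step $t$, condition on the ordering and on $r_2, \dots, r_{t-1}$. This fixes $U_t$ and $a = d_{G[U_t]}(v_t, x)$, and it does not affect the distribution of $r_t$. If $e$ is an edge of $G[U_t]$ leaving $B_t^+$, then $a \leq r_t < a + \ell(e)$. Moreover, $r_t \geq a$ implies $T = t$. We apply Lemma~\ref{lem:radius} (nothing is to be shown if $a = \infty$), remove the conditioning, and sum over $t$. The out-balls of this call then cut $e$ with probability at most
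\[
  \frac{3K\ell(e)}{D} \cdot \sum_{t \geq 2} \log t \cdot \Big(\Pr(T = t) + \frac{1}{t^2 - 1}\Big)
  = \frac{3K\ell(e)}{D} \cdot \big(\Ex[\log T] + O(1)\big).
\]
Since $\log T \geq 1$, this is $O(K \ell(e) / D) \cdot \Ex[\log T]$.

At each recursion depth at most one call contains $x$, and its set $W$ is determined by the random choices at smaller depths. Apply the bound conditioned on those choices, take expectations, and sum over all depths. The logarithms of the removal times add up to $\log \pi(x)$, so the total probability is $O(K \ell(e) / D) \cdot \Ex[\log \pi(x)]$. The claim follows from Lemma~\ref{lem:address} and $K = O(\log\log n)$.
\end{proof}

\begin{lemma}[Running Time of Algorithm~\ref{alg:ldd}] \label{lem:time}
Algorithm~\ref{alg:ldd} takes expected time $O((m + n \log n) \log n)$.
\end{lemma}
\begin{proof}
We store the current set $U_t$ by one flag per node. We compute each ball by Dijkstra's algorithm, inserting a node of $U_t$ into the heap only once its tentative distance is at most $r_t$. Apart from constant overhead, step $t$ then handles only the nodes of $B_t^+ \cup B_t^-$ and their incident edges, and these nodes are removed right away. So a call on $W$, without its recursive calls, takes time $O(\sum_{x \in W} (\deg_G(x) + \log n))$.

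Calls at the same depth have disjoint node sets, so each depth costs $O(m + n \log n)$. All removal times are at least $2$, so the number of depths is at most $\max_x \log \pi(x)$. By Lemma~\ref{lem:address} this is $O(\log n)$ in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:correct} and~\ref{lem:prob}, the set $S$ computed by Algorithm~\ref{alg:ldd} is a directed LDD with loss $O(\log n \log\log n)$. Lemma~\ref{lem:time} gives the running time.
\end{proof}

We close with two remarks on the running time. First, the bound also holds with high probability, by Markov's inequality applied to $\Pi(V)$. Second, if the lengths and $D$ are integers that fit in a machine word, one can use Thorup's priority queue~\cite{Thorup04}, which supports insert and decrease-key in constant time and deletion in time $O(\log\log n)$. The running time then becomes $O((m + n \log\log n) \log n)$, a factor $\log\log n$ below that of~\cite{LMR25}.

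\end{document}
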